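\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.8in,9in},centering]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bma}[1]{[\![#1]\!]}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tqft}{\textsc{tqft}}

\begin{document}
\title{Open-Closed String Topology via Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold with a family of closed submanifolds $L_b$,
all oriented for a multiplicative homology theory whose coefficients form
a graded field. Ram\'{\i}rez showed that the homology of the free loop
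space of $M$, together with that of the spaces of paths between the $L_b$,
carries a positive-boundary open-closed \tqft{} extending that of Cohen
and Godin. We give a short proof, with signs, that uses no fat graphs.
Each operation is defined by one cap product formula, applied to any graph
of the right homotopy type, and Stallings folds show that the choice of
graph does not matter.
\end{abstract}

\section{Introduction}

M.~Chas and D.~Sullivan \cite{CS} found a product on the homology of the
free loop space $LM$ of a closed oriented manifold, and R.~Cohen and
J.~Jones \cite{CJ} described it by a Thom collapse. Cohen and V.~Godin
\cite{CG} then made it part of a topological quantum field theory
(\tqft). A cobordism $S$ from $p$ circles to $q$ circles, with outgoing
boundary in every component, gives restriction maps
\[
(LM)^p\longleftarrow \operatorname{Map}(S,M)\longrightarrow (LM)^q,
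\]
and its operation is an umkehr map for the left arrow followed by the map
induced by the right arrow. To define the umkehr map one replaces $S$ by a
graph. The main difficulty is to show that different graphs give the same
operation.

\subsection{Open-closed string topology}

Sullivan \cite{Sul} proposed to include the spaces $PM(L_a,L_b)$ of paths
from one submanifold, or \emph{brane}, to another. A.~Ram\'{\i}rez
\cite{Ram} constructed the resulting field theory. We reprove his main
theorem. He does not discuss signs, so we give both the form in which they
are recorded by determinant lines and the form with no twisting.

\begin{theoremA}
Let $M$ be a closed smooth manifold of dimension $d$, with closed smooth
submanifolds $L_b$ of dimension $l_b$, for $b\in\B$. Let $h_*$ be a
multiplicative homology theory for which $M$ and the $L_b$ are oriented
and $R=h_*(\mathrm{pt})$ is a graded field. Then the family
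\[
\bigl(h_*LM,\ \{h_*PM(L_a,L_b)\}_{a,b\in\B}\bigr)
\]
carries a positive-boundary $\B$-\tqft{} extending the Cohen--Godin
\tqft, in each of the following senses.
\begin{enumerate}
\item The string operations $\mu_S$ of all positive-boundary cobordisms
satisfy the \tqft{} axioms, with signs given by the lines $\lambda(S)$ of
Section~\ref{sec:lines}.
\item The shifted modules $h_{*+d}LM$ and $h_{*+l_a}PM(L_a,L_b)$ carry an
untwisted positive-boundary $\B$-\tqft.
\end{enumerate}
\end{theoremA}

If $d$ is even or $2=0$ in $R$, the operations in (2) are those of (1)
with normalized signs. In the remaining case we replace some of them by
zero, without losing any closed operation. One cannot in general keep them
all; see Remark~\ref{rmk:odd}.

\medskip
The proof in \cite{Ram} determines the components of a category of
open-closed fat graphs by reducing each graph to a normal form, building
on an algorithm of \cite{CG}. Godin \cite{God} constructed higher
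operations from a fat graph model of moduli space, and A.~Kupers
\cite{Kup} extended these to branes. The closest work to ours is that of
A.~Bianchi \cite{Bia}. Following R.~Hepworth and A.~Lahtinen \cite{HL}, he
uses plain graphs, and his operations add one vertex or edge at a time. He
obtains a chain-level theory, without branes and over $E_\infty$ rings,
from an $\infty$-categorical universal property due to Barkan and
Steinebrunner. These later works produce higher operations, which we do
not consider.

We use the same vertex and edge operations, and prove their invariance
directly. The umkehr map for attaching an edge with a free end is inverse
to restriction, and so it is induced by \emph{every} retraction of that
edge. In particular we may retract the edge onto a neighboring one. This
is a fold, and by the argument of J.~Stallings \cite{Sta}, which we
include, folds account for all homotopy equivalences of graphs. No normal
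form, moduli space or presentation of the cobordism category is needed.

Two other ingredients are borrowed. Capping with a Thom class and
inserting short geodesics is the method of N.~Hingston and N.~Wahl
\cite{HW}, who point to earlier uses by H.~Tamanoi and in \cite{DPR}. The
use of determinant lines for the signs follows K.~Costello \cite{Cos} and
Godin.

\section{Open-closed cobordisms and TQFT}

We use the definitions of \cite{Ram}. Let $I_{a,b}$ be the unit interval
with $0$ labeled $a$ and $1$ labeled $b$. An \emph{open-closed cobordism}
from $C_-$ to $C_+$ is a compact oriented surface $S$ with
$\partial S=C_-\cup F\cup C_+$. Here $C_-$ and $C_+$ are disjoint, and
each is parametrized by an ordered union of circles and intervals
$I_{a,b}$. The parametrization agrees with the boundary orientation on
$C_-$ and is opposite to it on $C_+$. The \emph{free boundary} $F$ is the
closure of the rest of $\partial S$. Its components are labeled by
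elements of $\B$, compatibly with the labels of $\partial C_\pm$. We
always assume \emph{positive boundary}: every component of $S$ meets
$C_+$.

Isomorphism classes of these cobordisms form a symmetric monoidal
category. A \emph{positive-boundary $\B$-\tqft} is a symmetric monoidal
functor from it to graded $R$-modules and homogeneous maps (of even
degree, unless $2=0$ in $R$).

As usual, a multiplicative theory is one represented by a homotopy
commutative ring spectrum, and all products obey the Koszul sign rule.
Since $R$ is a graded field, the cross product is an isomorphism
$h_*(P)\otimes_R h_*(P')\cong h_*(P\times P')$.

\section{$\B$-labeled spaces and their mapping spaces}

\begin{definition}
A \emph{$\B$-space} is a finite CW complex $X$ with disjoint subcomplexes
$X_b$, $b\in\B$, whose cells are said to be labeled $b$. It is a
\emph{$\B$-graph} if $\dim X\le1$. Subcomplexes inherit labels, and maps
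and homotopies must take $X_b$ into the part labeled $b$. Let $\bma X$ be
the space of continuous maps $X\to M$ taking each $X_b$ into $L_b$, and
put $\HH(X)=h_*\bma X$.
\end{definition}

A map $f:X\to Y$ induces $f^*:\HH(Y)\to\HH(X)$, which depends only on its
homotopy class. Also $\HH(X\sqcup Y)=\HH(X)\otimes_R\HH(Y)$. The modules
in Theorem~A are $\HH(S^1)$ and $\HH(I_{a,b})$. A cobordism is a
$\B$-space labeled along $F$.

We will use two standard facts about CW complexes. A homotopy equivalence
that is the identity on a common subcomplex $A$ is a homotopy equivalence
rel $A$ \cite[Proposition~0.19]{Hat}. A pushout along the inclusion of a
subcomplex is a homotopy pushout.

\subsection{Determinant lines}\label{sec:lines}

This subsection concerns only signs. A \emph{line} is an infinite cyclic
group placed in an integer degree. All our pairs $(Y,X)$ have finitely
generated free homology, and we let
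\[
\det(Y,X)=\bigotimes_i\bigl(\Lambda^{\mathrm{top}}H_i(Y,X;\Z)\bigr)^{(-1)^i},
\qquad\text{in degree }\chi(Y,X).
\]
A map of pairs that is an isomorphism on homology induces an isomorphism
of lines. The exact sequence of a triple gives a natural and associative
isomorphism $\det(Z,X)\cong\det(Z,Y)\otimes\det(Y,X)$. If $Z=Y\cup Y'$ and
$X=Y\cap Y'$, the decompositions through $Y$ and through $Y'$ differ by
the Koszul interchange \cite[Chapter~I]{KM}. For a pair of $\B$-spaces,
put
\[
\lambda(Y,X)=\det\Bigl(Y,\,X\cup\bigcup_bY_b\Bigr)^{\otimes d}\otimes
\bigotimes_b\det(Y_b,X_b)^{\otimes l_b}.
\]
By these properties and excision, $\lambda$ is preserved by homotopy
equivalences rel $X$ and by pushouts along maps $X\to X'$, and it is
multiplicative for triples and disjoint unions.

For a cobordism put $\lambda(S)=\lambda(S,C_-)$. Thus gluing and disjoint
union give tensor products of lines, and a cylinder gives $\Z$. Part (1)
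of Theorem~A asserts that there are degree zero maps
\[
\mu_S:\lambda(S)\otimes\HH(C_-)\to\HH(C_+),
\]
invariant under isomorphisms of cobordisms, that satisfy the axioms of a
symmetric monoidal functor under these identifications. We usually omit
the lines from formulas. Those on the two sides are always identified by
the isomorphisms just listed.

\section{Umkehr maps induced by inclusions of $\B$-graphs}

\subsection{The construction}

Let $K\subseteq U\subseteq P$, with $K$ closed and $U$ open in $P$. A
class $\tau\in h^k(P,P\setminus K)$ gives a cap product
\[
\tau\cap-:\ h_*(P)\to h_*(P,P\setminus K)\cong h_*(U,U\setminus K)\to
h_{*-k}(U).
\]
It is natural, is compatible with cross products, and satisfies
$\tau'\cap(\tau\cap x)=(\tau'\tau)\cap x$ in $h_*(U'\cap U)$.

Let $N$ be $M$ or a brane, of dimension $n$. Fix a Riemannian metric on
$N$, and call two points \emph{close} if their distance is less than the
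injectivity radius. The orientation gives a Thom class
$\tau_N\in h^n(N^2,N^2\setminus\Delta)$ of the diagonal. By Poincar\'e
duality \cite[Part~III, \S10]{Ada}, there is a fundamental class $[N]$
whose slant product with $\tau_N$, over the first factor, is
$1\in h^0(N)$. Hence, for any map $p:P\to N$ and any $x\in h_*(P)$,
\begin{equation}\label{eq:dual}
(\mathrm{pr}_P)_*\bigl((1\times p)^*\tau_N\cap([N]\times x)\bigr)
=p^*(1)\cap x=x.
\end{equation}

Interchanging the factors of $N^2$ multiplies $\tau_N$ by $(-1)^n$.
Indeed, the interchange acts as $-1$ on the normal bundle $\nu$ of
$\Delta$. The automorphisms $(u,v)\mapsto(-u,v)$ and $(u,v)\mapsto(v,u)$
of $\nu\oplus\nu$ differ by a rotation, so
$((-1)^*\tau_N)\times\tau_N=(-1)^n\tau_N\times\tau_N$ there. The Thom
isomorphism lets us cancel the second factor.

Now let $X\subseteq Y$ be $\B$-graphs, with new vertices $v_1,\dots,v_m$
and new edges $e_1,\dots,e_k$, oriented arbitrarily. For a new cell $c$,
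let $N_c=L_b$ if $c$ is labeled $b$, and $N_c=M$ if it is unlabeled. Put
\[
P=N_{v_1}\times\dots\times N_{v_m}\times\bma X.
\]
Evaluation at the initial and final ends of a new edge gives
$\ev_e:P\to N_e^2$. Put $\tau_e=\ev_e^*\tau_{N_e}$. Let $K\subseteq P$ be
the set where the ends of each new edge $e$ have equal images, and $U$ the
set where these images are close in $N_e$. Sending each $e$ to the
shortest geodesic in $N_e$ between them defines $g:U\to\bma Y$.

The line $\lambda(Y,X)$ is a tensor product of one line for each new cell
$c$, of degree $\dim N_c$ for a vertex and $-\dim N_c$ for an edge. The
line of a vertex has an evident generator $[v]$. For an oriented edge $e$,
identified with $I=[0,1]$, let $[e]$ be the generator for which
\begin{equation}\label{eq:cancel}
[e][0]=1\quad\text{in}\quad
\det(I,\partial I)^{\otimes n}\otimes\det(\{0\})^{\otimes n}
\cong\det(I,\{1\})^{\otimes n}=\Z,
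\end{equation}
where $n=\dim N_e$.

\begin{definition}\label{def:umkehr}
The \emph{umkehr map} $\theta_{Y/X}:\lambda(Y,X)\otimes\HH(X)\to\HH(Y)$
takes the element $[e_1]\cdots[e_k][v_1]\cdots[v_m]\otimes x$ to
\[
g_*\Bigl(\tau_{e_1}\cdots\tau_{e_k}\cap
\bigl([N_{v_1}]\times\dots\times[N_{v_m}]\times x\bigr)\Bigr).
\]
\end{definition}

Reordering the cells changes the generator and the formula by the same
Koszul sign, and reversing $e$ multiplies both by $(-1)^{\dim N_e}$. So
$\theta_{Y/X}$ is well defined. It does not involve the cell structure
of~$X$.

\subsection{Naturality properties}

A \emph{whisker} on $X$ consists of a new vertex $v$ and an edge $e$ from
$v$ to a vertex of $X$, where $v$ and $e$ have the same label or are both
unlabeled.

\begin{proposition}\label{prop:nat}
Let $X\subseteq Y$ be $\B$-graphs.
\begin{enumerate}
\item[(a)] If $Y\subseteq Z$, then
$\theta_{Z/X}=\theta_{Z/Y}\theta_{Y/X}$. The umkehr map of a disjoint
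union of pairs is the tensor product of their umkehr maps.
\item[(b)] Let $\rho:X\to X'$ take vertices to vertices, and let
$\bar\rho:Y\to Y'=X'\cup_\rho Y$ be its pushout. Then
$\bar\rho^*\theta_{Y'/X'}=\theta_{Y/X}\,\rho^*$.
\item[(c)] If $Y$ is $X$ with a whisker, then $\theta_{Y/X}$ is inverse to
the restriction $\HH(Y)\to\HH(X)$. Hence $\theta_{Y/X}=\rho^*$ for every
retraction $\rho:Y\to X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\tau,z$ be the products of Thom classes and of fundamental
classes for $(Y,X)$, and $\tau',z'$ those for $(Z,Y)$. Inserting geodesics
does not change the value of a map at any vertex. So, by naturality of the
cap product, the composite takes $x$ to
\[
g_*\bigl(\tau'\cap(z'\times(\tau\cap(z\times x)))\bigr)
=(-1)^{|\tau||z'|}g_*\bigl(\tau'\tau\cap(z'\times z\times x)\bigr),
\]
where $g$ is the map for $(Z,X)$. The same sign arises when the generators
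of the lines are put in the order of Definition~\ref{def:umkehr}. The
second statement is the compatibility of cap and cross products.

(b) The two pairs have the same new cells. The map $P'\to P$ induced by
$\rho$ commutes with every $\ev_e$ and with inserting geodesics, so this
is naturality again.

(c) The inclusion $i:X\to Y$ is a homotopy equivalence of $\B$-spaces, so
$i^*$ is invertible. The composite of $g$ with restriction to $X$ is the
projection to $\bma X$. Therefore $i^*\theta_{Y/X}=1$ by \eqref{eq:dual}
and \eqref{eq:cancel}. A retraction also satisfies $i^*\rho^*=1$.
\end{proof}

\subsection{Folds}

Let $X\subseteq G$ be $\B$-graphs and let $v$ be a vertex outside $X$.
Remove $v$ and its open edges from $G$ to get a subgraph $H\supseteq X$.
Suppose that $e$ is an edge for which $W=H\cup e\cup v$ is $H$ with a
whisker, and that $\rho:W\to H$ is a retraction taking $v$ to a vertex. We
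call the pushout
\[
q:G\to\bar G=H\cup_\rho G
\]
a \emph{fold}. It is a homotopy equivalence, because $\rho$ is, and
$\bar G$ has one edge fewer than $G$. Collapsing $e$ is a special case.
Proposition~\ref{prop:nat} gives
\begin{equation}\label{eq:fold}
q^*\theta_{\bar G/X}
=q^*\theta_{\bar G/H}\,\theta_{H/X}
=\theta_{G/W}\,\rho^*\,\theta_{H/X}
=\theta_{G/W}\,\theta_{W/H}\,\theta_{H/X}
=\theta_{G/X}.
\end{equation}
The identification of lines here cancels $[e][v]$ and preserves the other
generators. It is the one induced by $q$, since $q$ maps the filtration
$X\subseteq H\subseteq W\subseteq G$ to
$X\subseteq H\subseteq H\subseteq\bar G$.

It follows that subdividing a new edge does not change $\theta_{G/X}$:
collapsing one half of it is a fold homotopic to the identity rel $X$.

\begin{proposition}\label{prop:inv}
Let $G$ and $G'$ be $\B$-graphs with a common subgraph $A$ that contains
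all their labeled cells. If $f:G\to G'$ is a homotopy equivalence which is
the identity on $A$, then $f^*\theta_{G'/A}=\theta_{G/A}$.
\end{proposition}

\begin{proof}
Subdivide so that no edge of $G'$ is a loop. After a homotopy rel $A$ and
a subdivision of $G$, we may assume that $f$ takes vertices to vertices,
and takes each edge to a vertex or linearly onto an edge. We induct on the
number of edges of $G$.

\emph{Case 1: an edge $e$ maps to a vertex.} Its ends are distinct, since
$f$ is injective on $\pi_1$. They have the same image, so one of them,
$v$, lies outside $A$. Let $q$ be the fold that collapses $e$.

\emph{Case 2: distinct edges $e$ from $v$ to $u$ and $e'$ from $v'$ to $u$
map onto the same oriented edge.} Neither $v$ nor $v'$ equals $u$, since
$G'$ has no loop edges. Also $v\neq v'$, since $f$ is injective on
$\pi_1$. As $f(v)=f(v')$, one of them, say $v$, lies outside $A$. Let $q$
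be the fold that retracts $e$ onto $e'$.

In both cases $f=\bar fq$, where $\bar f:\bar G\to G'$ satisfies the same
assumptions as $f$. The result follows by induction and \eqref{eq:fold}.

\emph{Case 3: neither occurs.} Then $f$ takes reduced edge paths to
reduced edge paths of the same length. Suppose that $f(v)=f(v')$ for
vertices $v,v'$. Since $f$ is injective on $\pi_0$ and surjective on
$\pi_1$, some reduced path from $v$ to $v'$ maps to a null-homotopic loop.
A reduced null-homotopic loop has length zero, so $v=v'$. Thus $f$ is
injective on vertices, and also on edges because Case~2 does not occur.

So $G$ is a subgraph of $G'$ that meets every component, and we can reach
the other vertices of $G'$ by adding whiskers one at a time. No edge is
left over, because $\chi(G)=\chi(G')$. Parts (a) and (c) of
Proposition~\ref{prop:nat} now give
$f^*\theta_{G'/A}=f^*\theta_{G'/G}\,\theta_{G/A}=\theta_{G/A}$.
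\end{proof}

\section{Definition of the operations}

\begin{definition}
Let $S$ be a cobordism and put $A=C_-\cup F$. A \emph{model} for $S$ is a
$\B$-graph $G$ containing $C_-\subseteq A$ as subgraphs, labeled only
along $F$, together with a homotopy equivalence $r:S\to G$ which is the
identity on $A$. The \emph{string operation} of $S$ is
\[
\mu_S=(r|_{C_+})^*\,\theta_{G/C_-},
\]
where $r$ identifies $\lambda(S)$ with $\lambda(G,C_-)$.
\end{definition}

\begin{proposition}\label{prop:welldef}
Every cobordism has a model, and $\mu_S$ does not depend on it. In
particular, $\mu_S$ is invariant under isomorphisms of cobordisms.
\end{proposition}

\begin{proof}
Triangulate $S$ with $C_\pm$ as subcomplexes. In each component, collapse
one triangle from an edge of $C_+$; this uses positive boundary. As long
as triangles remain, one of them shares an interior edge with a removed
triangle, and we collapse it from that edge. This deformation retracts $S$
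onto a graph containing $A$.

Given models $(G,r)$ and $(G',r')$, subdivide so that they have the same
vertices on $A$. Since $r$ is a homotopy equivalence rel $A$, there is a
homotopy equivalence $f:G\to G'$, the identity on $A$, with $fr\simeq r'$
rel $A$. By Proposition~\ref{prop:inv},
\[
r'^*\theta_{G'/C_-}=r^*f^*\theta_{G'/A}\,\theta_{A/C_-}
=r^*\theta_{G/A}\,\theta_{A/C_-}=r^*\theta_{G/C_-}.
\]
Now restrict to $C_+$.
\end{proof}

\begin{example}
For the disc that joins $I_{a,b}$ and $I_{b,c}$ to form $I_{a,c}$, the arc
$A$ is itself a model. It consists of the two intervals, an edge labeled
$b$ between them, and two whiskers. So $\mu_S$ caps with the Thom class of
the diagonal of $L_b$ and concatenates. This is Sullivan's composition of
open strings.
\end{example}

\section{Gluing}

\begin{proposition}\label{prop:glue}
If $S$ is obtained by gluing $S_1:C_0\to C_1$ to $S_2:C_1\to C_2$, then
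$\mu_S=\mu_{S_2}\mu_{S_1}$. Disjoint unions give tensor products, and
cylinders give the corresponding permutations of tensor factors.
\end{proposition}

\begin{proof}
Choose models $(G_i,r_i)$, and subdivide $G_1$ so that $\rho=r_1|_{C_1}$
takes the vertices of $C_1\subseteq G_2$ to vertices. Put
$G=G_1\cup_\rho G_2$. The map $r=r_1\cup\bar\rho r_2:S\to G$ is a homotopy
equivalence, since both spaces are homotopy pushouts. The free boundary
$F_2$ meets $C_1$ in $\partial C_1\subseteq F_1$, where $\rho$ is the
identity. So $G$ contains $C_0\cup F_1\cup F_2$, and $(G,r)$ is a model
for $S$. By Proposition~\ref{prop:nat}(a) and (b),
\[
\mu_S=(r_2|_{C_2})^*\,\bar\rho^*\,\theta_{G/G_1}\,\theta_{G_1/C_0}
=(r_2|_{C_2})^*\,\theta_{G_2/C_1}\,\rho^*\,\theta_{G_1/C_0}
=\mu_{S_2}\mu_{S_1}.
\]

For a disjoint union, use the disjoint union of models and
Proposition~\ref{prop:nat}(a). A cylinder $C\times I$ has the model $A$,
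which is $C$ with whiskers. By Proposition~\ref{prop:nat}(c),
$r^*\theta_{A/C}$ is inverse to restriction to $C\times\{0\}$, so it is
induced by the projection $C\times I\to C$. Restricting to $C\times\{1\}$
gives the identity of $\HH(C)$. If the two ends are ordered differently,
this is the corresponding permutation.
\end{proof}

\section{The string topology $\B$-TQFT}

\begin{lemma}\label{lem:CG}
If $F=\varnothing$, then $\mu_S$, evaluated on a generator of
$\lambda(S)$, is the Cohen--Godin operation.
\end{lemma}

\begin{proof}
We recall the definition in \cite[\S2]{CG}. The surface is represented by
a chord diagram $c$, a spine consisting of the $p$ incoming circles and
disjoint trees with their leaves on the circles. Let $\bar c$ be obtained
by collapsing each tree. Then $\bma{\bar c}\subseteq(LM)^p$ is the
preimage of a diagonal $\Delta_c\subseteq M^V$, where $V$ is the set of
vertices on the circles. The operation is the Thom collapse for this
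embedding, followed by the Thom isomorphism and by restriction along
$C_+\to\bar c$. (The use of piecewise smooth loops there does not affect
homology.)

Collapse edges of the trees until only the vertices $V$ remain. This gives
a model $G$ whose new edges form a forest, with quotient $\bar c$. In
Definition~\ref{def:umkehr} we then have $P=(LM)^p$ and $K=\bma{\bar c}$.
Since the edges form a forest, their diagonals in $M^V$ meet transversely
in $\Delta_c$. This identifies the normal bundle of $\Delta_c$ with a sum
of copies of $TM$, and $\prod\tau_e$ is the pullback of its Thom class.
Changing the identification by a constant matrix changes that class at
most by $(-1)^d$, which is the choice of generator.

We may shrink $U$ to a tubular neighborhood of $K$. Then $g$ is homotopic
to the projection $U\to K$ followed by $g|_K$. Capping with $\prod\tau_e$
and projecting to $K$ is the Thom collapse followed by the Thom
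isomorphism, and $g|_K$ is induced by $G\to\bar c$. So the two definitions
agree.
\end{proof}

Propositions~\ref{prop:welldef} and~\ref{prop:glue} and
Lemma~\ref{lem:CG} prove part (1) of Theorem~A. It remains to remove the
lines.

For a labeled one-manifold $C$, let $O(C)$ be the set of base points of
its circles, and $J_b(C)$ the set of those initial points of its intervals
that are labeled $b$. Put
\[
s(C)=\det(O(C))^{\otimes d}\otimes\bigotimes_b\det(J_b(C))^{\otimes l_b}.
\]
Then $s(C)^{-1}\otimes\HH(C)$ is the tensor product of the shifted modules
in part (2). Let $\hat S$ be $S$ with its incoming circles capped by
discs, and define the \emph{weight}
\[
w(S)=\#\pi_0(C_+)-\chi(\hat S)=\#O(C_+)-\#O(C_-)-\chi(S,C_+).
\]
The second expression shows that $w$ is additive under gluing and disjoint
union. The first shows that $w\ge0$, with equality exactly when each
component of $\hat S$ is a disc containing one component of $C_+$. The
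following lemma is proved in the appendix.

\begin{lemma}\label{lem:signs}
For all $S$ if $d$ is even, and for all $S$ of weight zero if $d$ is odd,
there are isomorphisms $\lambda(S)\otimes s(C_-)\cong s(C_+)$ of even
degree. They are compatible with isomorphisms of cobordisms, gluing,
disjoint unions and cylinders.
\end{lemma}

\begin{proof}[Proof of Theorem A(2)]
If $2=0$ in $R$, signs are irrelevant and (2) is the same as (1).
Otherwise, whenever Lemma~\ref{lem:signs} applies, assign to $S$ the map
\[
s(C_-)^{-1}\otimes\HH(C_-)\cong s(C_+)^{-1}\otimes\lambda(S)\otimes\HH(C_-)
\xrightarrow{\ 1\otimes\mu_S\ }s(C_+)^{-1}\otimes\HH(C_+).
\]
By (1) and the lemma, these maps satisfy the untwisted axioms. This
finishes the proof for even $d$.

For odd $d$, assign zero to the cobordisms of positive weight. The axioms
still hold, because $w$ is additive and nonnegative. We check that this
changes no closed operation (compare \cite{Tam}). A connected $S$ with
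$F=\varnothing$, genus $\gamma$ and $k$ outgoing circles has weight
$2\gamma+2k-2$. It has a spine consisting of a bouquet of $2\gamma+k-1$
loops, joined by one edge to each incoming circle. If the weight is
positive, this model has a new edge $e$ that is a loop. Reversing $e$ does
not change $\ev_e$, so $\tau_e=(-1)^d\tau_e$. Since $2$ is invertible in
$R$, we get $\tau_e=0$, and hence $\mu_S=0$.
\end{proof}

\begin{remark}\label{rmk:odd}
Take $M=S^3$, one brane which is a point, and rational homology. The disc
with outgoing boundary a circle gives $\pm[M]\in H_3(LM)$. The annulus
with one free and one outgoing circle gives, up to sign, the class of a
point. Whatever the shift, one of these nonzero classes $z$ has odd
degree, so the symmetry takes $z\otimes z$ to its negative. But two copies
of a cobordism $\varnothing\to S^1$ form a cobordism that is unchanged by
permuting its outputs. Thus no choice of signs turns all the $\mu_S$ into
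an untwisted theory.
\end{remark}

\appendix
\section{Trivializing the determinant lines}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We have
$\lambda(S)=\det(S,A)^{\otimes d}\otimes
\bigotimes_b\det(F_b,F_b\cap C_-)^{\otimes l_b}$,
and we treat the factors separately. To \emph{cancel} an oriented edge $e$
against its initial vertex $v$ means to set $[e][v]=1$, as in
\eqref{eq:cancel} with $n=1$. Such pairs have degree zero, so the order of
cancellations is immaterial. As noted after \eqref{eq:fold}, collapsing
$e$ acts on determinant lines by this cancellation.

\medskip\noindent\emph{The free boundary.}
Triangulate $F_b$ and orient it opposite to $\partial S$. The line
\[
\det(F_b,F_b\cap C_-)\otimes\det(J_b(C_-))
\]
has one factor for each edge, and one for each vertex other than the final
points of incoming intervals. The arcs of $F_b$ end at these final points
or in $J_b(C_+)$. So cancelling every edge against its initial vertex
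leaves $\det(J_b(C_+))$. This isomorphism is unchanged by subdivision,
since collapsing the edge that leaves a subdividing vertex performs one of
the cancellations. It respects gluing, since the same pairs are cancelled
before and after gluing.

\medskip\noindent\emph{The interior, for even $d$.}
If $\alpha$ is a line of degree $k$ with generator $o$, then
$(-1)^{k(k-1)/2}\,o\otimes o$ is a generator of $\alpha\otimes\alpha$ that
does not depend on $o$. These generators are multiplicative under tensor
products, because $\binom{k+k'}2=\binom k2+\binom{k'}2+kk'$. They
trivialize the even lines $\det(S,A)^{\otimes d}$ and
$\det(O(C_\pm))^{\otimes d}$, compatibly with gluing.

\medskip\noindent\emph{The interior, for odd $d$ and weight zero.}
Each component of $S$ is a disc with holes, the holes being its incoming
circles. The set $A\cup O(C_+)$ meets its outer boundary in a point or an
arc, which we call the root. For each $v\in O(C_-)$ choose a path $e_v$
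from $v$ to the root of its component. The holes form a basis of $H_1(S)$.
By the exact sequence of the pair, the $e_v$ therefore form a basis of
$H_*(S,A\cup O(C_+))$, and this basis does not depend on the paths. So
$\det(S,A)$ is identified with the line of the graph obtained from $A$ by
adding the vertices $O(C_+)$ and the edges $e_v$. Cancelling each $e_v$
against $v$ gives
\[
\det(S,A)\otimes\det(O(C_-))\cong\det(O(C_+)).
\]

Let $S_1:C_0\to C_1$ and $S_2:C_1\to C_2$ have weight zero. The composite
of their isomorphisms is computed on the graph with new vertices
$O(C_1)\cup O(C_2)$ and edges $e_v$, $v\in O(C_0)\cup O(C_1)$, by
cancelling each $e_v$ against $v$. Collapse the edges with $v\in O(C_1)$.
This performs their cancellations, and turns the other edges into paths
from $O(C_0)$ to the roots of the glued surface. So the composite is the
isomorphism for the glued surface.

\medskip
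All three constructions are independent of the ordering of the boundary
components, and they respect isomorphisms and disjoint unions. For a
cylinder they give an automorphism $\pm1$ of $s(C)$. It is idempotent by
compatibility with gluing, so it is the identity.
\end{proof}

\end{document}
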